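\documentclass[10pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\at}{\mathrm{at}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\PA}[1]{\partial_e(\mathcal{B}_{#1^*})}

\begin{document}

\title[Continuous preservers of transition pseudo-probabilities]{Continuous preservers of triple transition pseudo-probabilities in connection with unique extensions of pure states}
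\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every weak$^*$ homeomorphism preserving triple transition pseudo-probabilities between the sets of pure atoms of two separable JB$^*$-triples extends to a surjective linear isometry between the dual spaces. Hence the pure atoms determine the whole bidual, and not only its atomic part. We also obtain Wigner and Uhlhorn theorems of this kind for the pure states of separable C$^*$-algebras. Neither uniform continuity nor nuclearity is assumed. These results rest on the following theorem: if each pure state of a separable C$^*$-subalgebra $B$ of a C$^*$-algebra $A$ has a unique state extension, then there is a unique completely positive contraction $A\to B^{**}$ fixing $B$, and the extension of pure states commutes with barycentres.
\end{abstract}

\maketitle

\section{Introduction}

According to Wigner's theorem, a quantum system is encoded by its pure states and the transition probabilities among them. Each bijection of the rank-one projections on a complex Hilbert space which leaves $\operatorname{tr}(pq)$ invariant is implemented by a unitary or an antiunitary \cite{Wig}. U. Uhlhorn showed that, in dimension at least three, it suffices to preserve orthogonality in both directions \cite{Uhl}, and L. Moln\'ar found a version for minimal partial isometries \cite{Mol}.\smallskip

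A.M. Peralta carried Moln\'ar's theorem to the setting of JB$^*$-triples. Each minimal tripotent $v$ in a JBW$^*$-triple supports a unique extreme point $\varphi_v$ of the unit ball of the predual, and the \emph{triple transition pseudo-probability} from $e$ to $v$ is the number $TTP(e,v)=\varphi_v(e)$.

\begin{theorem}\label{t Peralta}{\rm\cite[Corollary 3.3]{Pe}}
A bijection between the sets of minimal tripotents of two atomic JBW$^*$-triples which preserves $TTP$ extends to a complex-linear triple isomorphism.
\end{theorem}

The same paper contains a metric counterpart in the spirit of Tingley's problem, a problem whose general solution has since been announced \cite{OAI}. We shall be concerned with the other direction it opens, namely, what transition probabilities can say beyond the atomic case.\smallskip

Every JB$^*$-triple $E$ has plenty of \emph{pure atoms}, that is, extreme points of the closed unit ball of $E^*$. They correspond to the minimal tripotents of $E^{**}$, so $TTP$ is defined on them. By Theorem \ref{t Peralta} these data determine the atomic summand of $E^{**}$, and they determine nothing else. For example, the biduals of the CAR algebra and of $C^*_r(\mathbb{F}_2)$ have isomorphic atomic summands, although only the first bidual is injective. The natural datum to add is the weak$^*$ topology.\smallskip

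For C$^*$-algebras, F.W. Shultz proved that the pure states and zero, with their transition probabilities, orientation and weak$^*$ \emph{uniform structure}, form a complete invariant \cite{Shu} (see also \cite{Bro,LR}). C.A. Akemann and Shultz singled out the \emph{perfect} algebras, for which the topology can replace the uniform structure \cite{AS}. However, a separable C$^*$-algebra is perfect only when all limits of its pure states are atomic \cite{AAP}, which excludes every algebra that is not of type I. Outside this class a homeomorphism preserving transition probabilities need not come from a map between the algebras, and one has to ask what it does preserve.\smallskip

We answer this question for all separable JB$^*$-triples. In Theorem \ref{t triples} we prove that, if $\Phi$ is a weak$^*$ homeomorphism preserving $TTP$ between the pure atoms of two separable JB$^*$-triples $E$ and $F$, then
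\begin{equation}\label{eq U}
U\Big(\int f\,d\mu(f)\Big)=\int\Phi(f)\,d\mu(f)
\end{equation}
defines a surjective linear isometry $U:E^*\to F^*$. Here $\mu$ runs through the finite positive Borel measures on the pure atoms of $E$. In particular, $E^{**}$ and $F^{**}$ are triple isomorphic. Theorem \ref{t states} gives the corresponding statement for pure states of C$^*$-algebras. The isometry $U$ need not be weak$^*$ continuous (Remark \ref{r sharp}).\smallskip

The whole difficulty is that a functional has many representing measures, so it is not clear that \eqref{eq U} makes sense. This leads to a classical notion. A C$^*$-subalgebra $B\subseteq A$ has the \emph{pure extension property} if each pure state of $B$ has exactly one extension to a state of $A$. The conditional expectations attached to this property have been studied by J. Anderson \cite{And}, R.J. Archbold, J.W. Bunce and K.D. Gregson \cite{ABG}, L.J. Bunce and C.-H. Chu \cite{BC}, and Archbold \cite{Arc}. In Theorem \ref{t pep} we show that, for every separable $B$, the pure extension property produces a unique weak conditional expectation $A\to B^{**}$. When $B$ is nuclear this follows from the injectivity of $B^{**}$ and a disintegration argument of S. Sakai \cite{Sak}, which we also use. The problem is to do without injectivity.\smallskip

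Our argument is dynamical. If a representation of $B$ is an obstruction, then two vectors related by a unitary in the commutant give different values to some $a\in A$. We construct a random unitary $g$, also in the commutant, whose positive powers remember one of these values and whose negative powers remember the other. A spectral filter for $g$ then yields an almost pure state of $B$ with two well separated extensions, and Baire's theorem yields a pure one. The filter is controlled through S. Popa's free independence theorem \cite{Po95}, in the form due to C. Houdayer and Y. Isono \cite{HI}, and through the familiar fact that reversible Markov chains spread at most diffusively. For representations of type III$_1$ we rely on the recent solution of Connes' bicentralizer problem by Houdayer and A. Marrakchi \cite{HM} (see also \cite{Zho}). Separability is used throughout, and we make no claim without it.

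\section{Background and state-of-the-art}

We refer to \cite{Pe} and the references there for JB$^*$-triples, tripotents and Cartan factors. We write $L(a,b)x=\{a,b,x\}$, and recall that $\{x,y,z\}=\frac12(xy^*z+zy^*x)$ for operators. The set $\PA{E}$ of pure atoms always carries the weak$^*$ topology. The atomic summand of $E^{**}$ is denoted by $E_{\at}$, and $E$ is identified with its isometric image in $E_{\at}$ \cite{FR85,FR86}. We shall use the following facts.

\begin{enumerate}[$(T1)$]
\item Closed ideals of $E$ are $M$-ideals \cite{BaT}.
\item Each pure atom $f$ attains its norm on $E$ \cite{BFMP}. It factors through a Cartan factor representation whose kernel $J_f$ is the largest closed ideal in $\ker f$ \cite{BCZ}.
\item There is a closed ideal $I\subseteq E$ such that all Cartan factor representations of $E/I$ have rank at most $3$, while $I$ has none of rank at most $3$ \cite[\S 4]{BCZ}.
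\item Such an $I$ is a universally reversible JC$^*$-triple \cite{FR86,BuT}. Thus it generates a ternary ring of operators $Z$ which carries a linear isometry $\iota$ of period two, with $\iota(xy^*z)=\iota(z)\iota(y)^*\iota(x)$, whose fixed points are exactly the elements of $I$ \cite{BFT}.
\end{enumerate}

Let $\mathcal{C}(E)$ be the closed subspace of those $z\in E_{\at}$ for which $f\mapsto f(z)$ is continuous on $\PA{E}$. If $g\in(E_{\at})^*$ has norm one and $g|_E$ is a pure atom $f$, then
\begin{equation}\label{eq concentration}
g(z)=f(z)\quad\hbox{for all } z\in\mathcal{C}(E).
\end{equation}
Indeed, $g$ is a weak$^*$ limit of convex combinations of pure atoms. The corresponding probability measures on the unit ball of $E^*$ converge to $\delta_f$, which is the only representing measure of the extreme point $f$. The same argument applies to the set $P(B)$ of pure states of a C$^*$-algebra $B$: a state of $B_{\at}$ restricting to $\varphi\in P(B)$ agrees with $\varphi$ on every element which is continuous on $P(B)$.\smallskip

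We turn to von Neumann algebras, for which \cite{Tak} is our general reference. Let $Q$ be a factor with separable predual, not of type I, and let $\fu$ be a free ultrafilter on $\mathbb{N}$. A faithful normal state $\rho$ has \emph{large centralizer} if $(Q_\rho)'\cap Q=\CC1$.

\begin{enumerate}[$(V1)$]
\item Such a state exists if $Q$ is of type II$_1$, of type III$_\lambda$ with $0<\lambda<1$ \cite[Th\'eor\`eme 4.2.6]{Con}, or of type III$_1$ (\cite[Theorem 3.1]{Haa} together with \cite[Theorem C]{HM}).
\item If $\rho$ has large centralizer, then $Q_\rho$ contains a maximal abelian subalgebra (masa) of $Q$ \cite[Theorem 3.2]{Po81}.
\item If $\rho$ has large centralizer, there is a unitary $v\in(Q_\rho)^\fu$ such that $Q$ and $vQv^*$ are free in the ultrapower $(Q^\fu,\rho^\fu)$ \cite[Theorem A]{HI}.
\item If $Q$ is of type III$_0$, it is generated by a semifinite subalgebra $Q_0$ and a unitary normalizing $Q_0$, and the centre $C$ of $Q_0$ satisfies $C'\cap Q=Q_0$ \cite[\S 5.3]{Con}.
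\end{enumerate}

Given a separable Hilbert space $K$, we put $\cM=Q\overline{\otimes}B(K)$ and $\cE=\rho\otimes\mathrm{id}:\cM\to1\otimes B(K)$. We identify $Q$ with $Q\otimes1$.

\begin{lemma}\label{l free}
If $\rho$ has large centralizer, there are unitaries $u_n\in Q_\rho$ such that, for every $K$, every $X\in\cM$ and all unitaries $X_1,\dots,X_m\in\cM$,
$$w^*\hbox{-}\lim_{n\to\fu}\Ad(u_nX_m\cdots u_nX_1)(X)=(\cE\circ\Ad X_m)\circ\cdots\circ(\cE\circ\Ad X_1)(X).$$
The same holds with $u_n^*$ in place of $u_n$.
\end{lemma}

\begin{proof}
By $(V3)$ some sequence $(u_n)$ of unitaries in $Q_\rho$ represents a Haar unitary $u$ free from $Q$. Write $X_1XX_1^*=\cE(X_1XX_1^*)+X^\circ$. The first summand commutes with $u_n$. By induction, it suffices to show that
$$u_nY_m\cdots u_nY_2\,u_nX^\circ u_n^*\,Y_2'u_n^*\cdots Y_m'u_n^*\longrightarrow0$$
whenever $Y_i,Y_i'\in\cM$ and $\cE(X^\circ)=0$. The sequence $(u_n)$ defines an element of the Ocneanu ultrapower of $\cM$, and the weak$^*$ limit is a normal map on that ultrapower \cite{AH}. So the limit is separately weak$^*$ continuous in $X^\circ$, $Y_i$ and $Y_i'$. Passing to elementary tensors, we may assume $K=\CC$. Split each $Y_i$ and $Y_i'$ into a scalar and a centred element. Since $X^\circ$ is centred, the word becomes a combination of alternating products of non-zero powers of $u$ and centred elements of $Q$. By freeness, each of these is annihilated by $\rho^\fu(y\,\cdot)$ for all $y\in Q$.
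\end{proof}

We shall also need the continuous core \cite[Chapters X and XII]{Tak}. On $L^2(\RR)$, let $S$ be multiplication by the variable $s$ and let $D=-i\,d/ds$. For $y\in Q$, let $\tilde y\in Q\overline{\otimes}B(L^2(\RR))$ be the function $s\mapsto\sigma^\rho_{-s}(y)$. The core $c(Q)$ is generated by these elements and the bounded functions of $D$. It is pointwise fixed by $\sigma^\rho_t\otimes\Ad e^{itD}$. The map $\rho\otimes\mathrm{id}$ sends it onto the functions of $D$, and
$$X\mapsto\int(\rho\otimes\mathrm{id})(X)(x)\,e^x\,dx$$
is a trace on $c(Q)$.\smallskip

Finally, let $\Lambda$ and $J$ be the GNS map and the modular conjugation of a faithful normal semifinite weight. For $X,Y$ in the domain of $\Lambda$ and $m$ in the centralizer,
\begin{equation}\label{eq weight}
\Lambda(Xm)=Jm^*J\Lambda(X),\qquad XJ\Lambda(Y)=JYJ\Lambda(X).
\end{equation}

\section{Main result}

Until Theorem \ref{t pep}, $A$ is a separable C$^*$-algebra and $B\subseteq A$ has the pure extension property. We adjoin a new common unit to obtain $B_1\subseteq A_1$. We denote by $\Sigma$ the state space of $B_1$, and by $\tilde\varphi$ the extension of $\varphi\in P(B)$ to $A_1$, which is again pure. We fix $a=a^*\in A$ with $\|a\|\leq1$.\smallskip

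Representations $\pi:B\to B(H)$ are non-degenerate and act on separable spaces. For $\eta\in H$ we put $\omega_\eta=\langle\pi(\cdot)\eta,\eta\rangle$. An \emph{extension} of $\pi$ is a unital completely positive map $A_1\to B(H)$ which agrees with $\pi$ on $B$. Borrowing a term from \cite{CT}, we call $\pi$ \emph{tight} if it has an extension with values in $\pi(B)''$. Our first goal is to show that every representation is tight.

\begin{lemma}\label{l masa}
For each masa $Y$ of $\pi(B)'$ there is exactly one extension $\Psi_Y$ of $\pi$ with values in $Y'$. In particular, an extension with values in $\pi(B)''$ equals $\Psi_Y$ for every $Y$.
\end{lemma}

\begin{proof}
Extensions exist by Arveson's theorem, and we can average one over the unitary group of $Y$. For uniqueness, disintegrate $\pi=\int^\oplus\pi_s$ over $Y$. Almost every $\pi_s$ is irreducible. An extension with values in $Y'$ disintegrates into extensions $\Psi_s$ of $\pi_s$. Each vector state of $\Psi_s$ extends a pure state of $B$, and so it is uniquely determined.
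\end{proof}

The next lemma says that a fine partition in $Y$ almost diagonalizes $a$, in a way which is visible inside $\pi(B)''$.

\begin{lemma}\label{l slices}
Suppose that $\pi(B)'$ is a factor not of type I. Let $Y$ be a masa in it and put $p=\Psi_Y(a)$. Let $\eta\in H$ be a unit vector, $\nu$ its vector state on $Y$, $\mu$ a normal state on $Y$, and $\varepsilon>0$. Then there are a partition of unity $z_1,\dots,z_r$ in $Y$, projections $q_i\in\pi(B)''$ and numbers $\lambda_i\in[-1,1]$ such that
\begin{enumerate}[$(a)$]
\item $\sum_i\|(1-q_i)z_i\eta\|^2\leq\varepsilon^2$;
\item $\|q_i(p-\lambda_i)q_i\|\leq\varepsilon$ for all $i$;
\item $\sum_{i,j}\|q_ipq_j\|\,\nu(z_i)\mu(z_j)\leq\varepsilon$.
\end{enumerate}
Every finer partition has the same property.
\end{lemma}

\begin{proof}
Disintegrate over $Y$, and regard $\nu$ and $\mu$ as measures on the base. When $\eta_s\neq0$, let $\varphi_s\in P(B)$ be the state given by $\eta_s/\|\eta_s\|$. Fix a metric on $\Sigma$ and $n\in\mathbb{N}$.\smallskip

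Given $\varphi\in P(B)$, separability provides $0\leq e\leq1$ in $B_1$ such that $\varphi$ is the only state of $B_1$ with value $1$ at $e$. Then $\tilde\varphi$ is the only such state of $A_1$. By compactness there is $0<\gamma<1$ such that every state $\psi$ of $A_1$ with $\psi(e)\geq1-\gamma$ satisfies
$$|\psi(a)-\tilde\varphi(a)|<1/n,\qquad \operatorname{dist}(\psi|_{B_1},\varphi)<1/n.$$
Put $q=1_{[1-\gamma,1]}(\pi(e))$ and $\lambda=\tilde\varphi(a)$, so that $\|q(p-\lambda)q\|\leq1/n$.

Countably many of the open sets $\{\varphi':\varphi'(e)>1-\gamma/n\}$ cover $P(B)$. Assigning to $s$ the first one which contains $\varphi_s$, we split $\{\eta_s\neq0\}$ into countably many measurable cells. We write $q_n(s)$ for the projection attached to the cell of $s$, and put $q_n(s)=0$ if $\eta_s=0$. On a cell $z$ we have
$$\|(1-q)z\eta\|^2\leq\gamma^{-1}\int_z(1-\varphi_s(e))\,d\nu\leq\nu(z)/n.$$

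We claim that $\|q_n(s)pq_n(s')\|\to0$ if $\tilde\varphi_s$ and $\tilde\varphi_{s'}$ are inequivalent. Unit vectors in the range of $q_n(s)$ induce states within $2/n$ of $\varphi_s$. If the claim failed, an ultrapower of the Stinespring dilation of $\Psi_Y$ would give a representation $\sigma$ of $A_1$ and unit vectors $\alpha,\beta$ inducing $\varphi_s,\varphi_{s'}$ on $B$, with $\langle\sigma(a)\alpha,\beta\rangle\neq0$. These vectors induce $\tilde\varphi_s$ and $\tilde\varphi_{s'}$ on $A_1$, so they generate disjoint subrepresentations. This is a contradiction.\smallskip

Fix $s$. The GNS space of $\tilde\varphi_s$ is separable, so it contains only countably many classes of irreducible representations of $B$. Each class occurs among the $\pi_{s'}$ only on a null set, because $\pi$ has no irreducible subrepresentation. Hence the claim applies to almost every $s'$ with $\eta_{s'}\neq0$, and dominated convergence gives
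$$\iint\|q_n(s)pq_n(s')\|\,d\mu(s')\,d\nu(s)\longrightarrow0.$$
Take $n$ large, keep finitely many cells, and merge the others into one cell of small $\nu$-measure with $q=0$ and $\lambda=0$. When a cell is refined, its pieces inherit $q_i$ and $\lambda_i$.
\end{proof}

For $L\in\mathbb{N}$, a unitary $g$ and $\theta\in\TT$, we define a \emph{spectral filter} $G_\theta$ by
$$m_\theta=\frac1L\sum_{k=1}^L\theta^kg^k,\qquad m_\theta^2=\sum_{l=2}^{2L}t_l\theta^lg^l,\qquad G_\theta=\Gamma m_\theta^2,\qquad\Gamma=\Big(\sum_lt_l^2\Big)^{-1/2}.$$
The $t_l$ are positive and have sum $1$, so $\Gamma^2\leq2L$. With $d\theta$ the normalized Haar measure, every operator $p$ and every vector $\zeta$ satisfy
\begin{equation}\label{eq filter}
\int\langle pG_\theta\zeta,G_\theta\zeta\rangle\,d\theta=\sum_l\Gamma^2t_l^2\,\langle pg^l\zeta,g^l\zeta\rangle.
\end{equation}
The right hand side is a convex combination. In particular, $\int\|G_\theta\zeta\|^2d\theta=\|\zeta\|^2$.\smallskip

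The following proposition concerns von Neumann algebras only. It is the source of almost pure states.

\begin{proposition}\label{p filter}
Let $Q\subseteq B(H)$, $\rho$ and $(u_n)$ be as in Lemma \ref{l free}. Let $w\in Q$ be a unitary, $\zeta\in H$ a unit vector, and $\varepsilon>0$. Then there are a separable Hilbert space $K$, unit vectors $\kappa,\kappa'\in K$ and a self-adjoint unitary $W\in\cM$ such that
\begin{enumerate}[$(a)$]
\item $\|W(\zeta\otimes\kappa)-w\zeta\otimes\kappa'\|<\varepsilon$;
\item for every $f\in Q_*$ with $f(1)=0$, the filters of $g=du_ndW$ satisfy
$$\lim_{L\to\infty}\ \sup_d\ \lim_{n\to\fu}\int\big\|(f\otimes\omega_\kappa)(G_\theta^*\,\cdot\,G_\theta)\big\|_{\cM_*}\,d\theta=0,$$
where $d$ ranges over the unitaries of $Q_\rho$ and $\omega_\kappa$ is the vector state of $\kappa$.
\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{Step 1: construction of $W$.} Write $w=e^{iy_0}$ with $y_0=y_0^*\in Q$. Take a unit vector $\kappa_0\in L^2(\RR)$ whose Fourier transform lies in $C_c^\infty(\RR)$, so concentrated near $s=0$ that
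$$\|\tilde w(\zeta\otimes\kappa_0)-w\zeta\otimes\kappa_0\|<\varepsilon.$$
Let $\chi\in C_c^\infty(\RR)$ with $0\leq\chi\leq1$, and put $k_0=\chi(D)\tilde y_0\chi(D)$ and $W_0=e^{ik_0}$. As $\chi\to1$, the unitary $W_0$ tends strongly to $\tilde w$. So we can fix $\chi$ such that the displayed inequality holds with $W_0$ in place of $\tilde w$.

Let $\Omega$ be a compact interval containing the supports of $\chi$ and $\widehat{\kappa_0}$, and let $r=1_\Omega(D)$. Set
$$K=rL^2(\RR)\otimes\CC^2,\quad\kappa=\kappa_0\otimes e_1,\quad\kappa'=\kappa_0\otimes e_2,\quad W=\begin{pmatrix}0&W_0^*\\W_0&0\end{pmatrix}.$$
The operator $W$ commutes with $r$, so it restricts to an element of $\cM$, and $(a)$ holds. When $S$ is involved, we regard $W$ and $g$ as acting on all of $L^2(\RR)\otimes\CC^2$.\smallskip

Let $h$ be the restriction of $e^D$ to $K$, which is bounded and invertible. Consider the weight $\hat\rho=\rho\otimes\Tr(h\,\cdot)$ on $\cM$. The algebra $\cN=M_2(r\,c(Q)\,r)$ lies in its centralizer and contains $W$ and $Q_\rho$. It has a finite trace $\tau$, induced by the trace of the core. The map $\cE$ restricts to the $\tau$-preserving conditional expectation of $\cN$ onto $M_2(L^\infty(\Omega))$.

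Put $\cT=\cE\circ\Ad W$. Since $W=W^*$, the map $\cT$ is a self-adjoint contraction on $L^2(\cE(\cN),\tau)$. Since $\cE\circ\Ad d=\cE$ and $d$ commutes with $B(K)$, Lemma \ref{l free} gives
\begin{equation}\label{eq Markov}
w^*\hbox{-}\lim_{n\to\fu}g^jXg^{-j}=\cT^j(X)\qquad(X\in\cM,\ j\geq1).
\end{equation}

\textbf{Step 2: diffusion.} The operator $S$ commutes with $\tilde y_0$, and $[S,\chi(D)]=i\chi'(D)$. Hence $k_0$ preserves the domain of $S$ and $[S,k_0]\in r\,c(Q)\,r$. It follows that $W_0^{\pm1}$ preserves this domain, and
$$W_0^*SW_0-S=\int_0^1e^{-itk_0}\,i[S,k_0]\,e^{itk_0}\,dt.$$
Thus $V=WSW-S$ is a self-adjoint element of $\cN$, and $WVW=-V$. As $d$ and $u_n$ commute with $S$,
$$g^{-k}Sg^k=S+V_k,\qquad V_k=\sum_{j=0}^{k-1}g^{-j}Vg^j.$$
Put $v=\cE(V)$, so that $\cT(V)=-v$. By \eqref{eq Markov} and the trace property,
$$\lim_{n\to\fu}\tau(V_k^2)=k\tau(V^2)-2\sum_{j=1}^{k-1}(k-j)\,\tau\big(v\,\cT^{j-1}(v)\big)\leq k\tau(V^2).$$
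The inequality holds because $\sum_{j=1}^{k-1}(k-j)\lambda^{j-1}$ is a sum of terms $1+\lambda+\dots+\lambda^i$, and these are non-negative on $[-1,1]$.

Let $\cM$ act in standard form on $L^2(Q)\otimes HS(K)$. Let $\xi$ be the cyclic vector of $\rho$, let $P_\kappa$ be the projection onto $\CC\kappa$, and put $\beta=\xi\otimes P_\kappa$. Since $\widehat{\kappa_0}$ is bounded, the vector state of $\beta$ on $\cN$ is dominated by a multiple of $\tau$. Consequently
\begin{equation}\label{eq diffusion}
\lim_{n\to\fu}\|Sg^k\beta\|\leq C\sqrt k\qquad(k\geq1),
\end{equation}
with $C$ independent of $k$ and $d$.\smallskip

\textbf{Step 3: proof of $(b)$.} By \eqref{eq filter} and the Cauchy--Schwarz inequality, the integral in $(b)$ is a seminorm in $f$ dominated by $\|f\|$. The functionals $\langle\,\cdot\,Jy^*J\xi,\xi\rangle$, $y\in Q$, are dense in $Q_*$ and take the value $\rho(y)$ at $1$. So we may assume that $f$ has this form, with $\rho(y)=0$. Then $f\otimes\omega_\kappa=\langle\,\cdot\,\alpha,\beta\rangle$, where $\alpha=Jy^*J\beta$.

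Let $\Lambda$ be the GNS map of $\hat\rho$, and put
$$c_2=1\otimes h^{-1/2}P_\kappa,\qquad c_1=yc_2,\qquad c=c_1c_2^*.$$
Then $\alpha=J\Lambda(c_1^*)$ and $\beta=J\Lambda(c_2^*)$. Let $R=L^{3/4}$, and let $e$ be the compression of $1_{[-R,R]}(S)$ to $K$. Its trace is $2R|\Omega|/\pi$, so $\|\Lambda(e)\|^2=O(R)$. Writing $m=m_\theta$, we have, for $X\in\cM$,
$$\langle XG_\theta\alpha,G_\theta\beta\rangle=\Gamma\langle Xm(1-e)m\alpha,G_\theta\beta\rangle+\Gamma^2\langle Xmem\alpha,m^2\beta\rangle.$$

The norm of the first functional of $X$ has integral at most
$$\Gamma\Big(\int\|(1-e)m\alpha\|^2d\theta\Big)^{1/2}\leq\sqrt2\max_{k\leq L}\|(1-e)g^k\alpha\|\leq\frac{\sqrt2\,\|y\|}{R}\max_{k\leq L}\|Sg^k\beta\|.$$
By \eqref{eq diffusion}, the limit of this bound along $\fu$ is $O(L^{-1/4})$.

For the second functional, \eqref{eq weight} gives $em\alpha=Jc_1^*m^*J\Lambda(e)$ and $m^2\beta=J\Lambda(c_2^*m^{*2})$. Therefore
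$$\langle Xmem\alpha,m^2\beta\rangle=\langle Xm\Lambda(e),J\Lambda(mcm^{*2})\rangle.$$
Clearly $\int\|m\Lambda(e)\|^2d\theta=\|\Lambda(e)\|^2/L$. Moreover,
$$\int\|\Lambda(mcm^{*2})\|^2d\theta=\frac1{L^2}\sum_{k-k'=l-l'}t_lt_{l'}\big\langle\Lambda(g^{k-k'}cg^{k'-k}),\Lambda(c)\big\rangle.$$
The functional $\hat\rho(c^*\,\cdot)$ is bounded and normal, and it vanishes on $1\otimes B(K)$ because $\rho(y)=0$. By \eqref{eq Markov}, the terms with $k>k'$ tend to $0$, and so do their conjugates with $k<k'$. The limit of the sum is thus $\|\Lambda(c)\|^2/(L\Gamma^2)$. Hence the second functional contributes, in the limit, at most
$$\Gamma L^{-1}\|\Lambda(e)\|\,\|\Lambda(c)\|=O(L^{-1/8}).$$
No constant depends on $d$.
\end{proof}

We next show that random phases freeze the value of $a$ along an orbit. Given a partition of unity $z_1,\dots,z_r$, we put $d=\sum_i\delta_iz_i$ for $\delta\in\TT^r$, and we denote by $\EE$ the average over $\delta$. We keep the letter $p$ for amplifications of $p$.

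\begin{lemma}\label{l freeze}
Let $Q=\pi(B)'$, $\rho$ and $(u_n)$ be as in Lemma \ref{l free}. Let $Y\subseteq Q_\rho$ be a masa of $Q$ and put $p=\Psi_Y(a)$. Let $W\in\cM$ be a self-adjoint unitary, $\eta\in H$ and $\kappa\in K$ unit vectors, $k\in\mathbb{N}$ and $\varepsilon>0$. Put $v_j=u_n$ for odd $j$ and $v_j=W$ for even $j$. Then some finite partition of unity in $Y$, and every finer one, has the following property. For $1\leq l\leq k$ and $v\in\{1,W\}$, the vector
$$\eta(\delta)=v\,d\,v_{l-1}\,d\cdots v_1\,d\,(\eta\otimes\kappa)$$
satisfies $\lim_{n\to\fu}|\EE\langle p\eta(\delta),\eta(\delta)\rangle-\langle p\eta,\eta\rangle|\leq\varepsilon$. The same holds with $u_n^*$ and $d^*$ in place of $u_n$ and $d$.
\end{lemma}

\begin{proof}
Put $\cT=\cE\circ\Ad W$. Let $\mu$ be the mean of the $k+1$ normal states on $Y$ given by $\rho$ and by $z\mapsto\omega_\kappa(\cT^m(z))$, $1\leq m\leq k$. Apply Lemma \ref{l slices} with this $\mu$ and a number $\varepsilon_0>0$. Write $\eta(\delta)=\sum_i\eta_i$, where $\eta_i$ is obtained by replacing the rightmost $d$ with $\delta_iz_i$. We regard $\eta_i$ as an element of $L^2(\TT^r;H\otimes K)$.\smallskip

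For each $\delta$, the vector $\eta_i(\delta)$ is the image of $z_i\eta\otimes\kappa$ under a unitary which commutes with $q_i$. So $\|\eta_i\|^2=\nu(z_i)$ and $\|(1-q_i)\eta_i\|=\|(1-q_i)z_i\eta\|$. By $(a)$ and $(b)$ of Lemma \ref{l slices}, both $\sum_i\langle p\eta_i,\eta_i\rangle$ and $\langle p\eta,\eta\rangle=\sum_i\langle pz_i\eta,z_i\eta\rangle$ are within $5\varepsilon_0$ of $\sum_i\lambda_i\nu(z_i)$.\smallskip

It remains to estimate the cross terms. Each $\eta_i$ is a homogeneous polynomial of degree $l$ in $\delta$, divisible by $\delta_i$. For $j\neq i$, let $\alpha_{ij}$ be the sum of its monomials divisible by $\delta_j$. Distinct monomials are orthogonal, so $\langle p\eta_i,\eta_j\rangle=\langle p\alpha_{ij},\alpha_{ji}\rangle$. Each monomial involves at most $k$ variables, so
$$\sum_{i\neq j}\|\alpha_{ij}\|^2\leq k,\qquad\sum_{i\neq j}\|(1-q_i)\alpha_{ij}\|^2\leq k\varepsilon_0^2.$$
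Inserting $q_i$ and $q_j$, we obtain
\begin{equation}\label{eq cross}
\sum_{i\neq j}|\langle p\eta_i,\eta_j\rangle|\leq2k\varepsilon_0+\sum_{i\neq j}\|q_ipq_j\|\,\|\alpha_{ij}\|^2.
\end{equation}
By the Leibniz rule,
$$\|\alpha_{ij}\|\leq\Big\|\delta_j\frac{\partial\eta_i}{\partial\delta_j}\Big\|\leq\sum_{m=1}^{l-1}\big\|z_jO_m(z_i\eta\otimes\kappa)\big\|,\qquad O_m=v_md\cdots dv_1.$$
By Lemma \ref{l free}, $O_m^*z_jO_m$ converges weak$^*$ along $\fu$ to $\rho(z_j)1$ if $m$ is odd, and to $\cT^{m/2}(z_j)$ if $m$ is even. The convergence is uniform in $\delta$ against each normal functional, since these expressions are trigonometric polynomials of bounded degree. Therefore
$$\lim_{n\to\fu}\|\alpha_{ij}\|^2\leq k^2(k+1)\,\nu(z_i)\mu(z_j).$$
By \eqref{eq cross} and $(c)$ of Lemma \ref{l slices}, the total error is at most $(10+2k+k^2(k+1))\varepsilon_0$. This is at most $\varepsilon$ for small $\varepsilon_0$. The proof for $u_n^*$ and $d^*$ is the same.
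\end{proof}

The two estimates now combine with a category argument.

\begin{proposition}\label{p tight}
If $Q=\pi(B)'$ is a factor, not of type I, which has a state $\rho$ with large centralizer, then $\pi$ is tight.
\end{proposition}

\begin{proof}
Choose $Y\subseteq Q_\rho$ by $(V2)$. It suffices to show that $p=\Psi_Y(a)$ commutes with $Q$, since $a$ is arbitrary. Suppose it does not. For $c>0$, let $\mathcal{S}\subseteq\Sigma$ be the set of states $\omega_\zeta$, with $\zeta$ a unit vector in $H\otimes\ell_2$, for which some unitary $w\in Q\overline{\otimes}B(\ell_2)$ satisfies
\begin{equation}\label{eq gap}
\langle pw\zeta,w\zeta\rangle-\langle p\zeta,\zeta\rangle>c.
\end{equation}
We fix $c$ so small that $\mathcal{S}\neq\emptyset$. Since $\omega_{w\zeta}=\omega_\zeta$, each state in $\mathcal{S}$ has two extensions to $A_1$ whose values at $a$ differ by at least $c$. By compactness, so does each state in the closure $\overline{\mathcal{S}}$.\smallskip

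\textbf{Claim.} Given $\omega\in\mathcal{S}$, a finite set $\mathcal{F}\subseteq B$ and $\varepsilon>0$, there is $\omega'\in\mathcal{S}$ such that every state $\omega''\leq2\omega'$ satisfies $|\omega''(b)-\omega(b)|<\varepsilon$ for all $b\in\mathcal{F}$.\smallskip

By Kaplansky's density theorem, after a small perturbation of $\omega$ we may assume that $\zeta\in H\otimes\CC^m$ and $w\in M_m(Q)$ in \eqref{eq gap}. Replace $\pi$ with its $m$-fold multiple, $\rho$ with $\rho\otimes\mathrm{tr}$, and $Y$ with its tensor product with the diagonal matrices. This only amplifies $\Psi_Y$, so we may assume $m=1$.

Choose $\varepsilon_0>0$ such that the difference in \eqref{eq gap} exceeds $c+5\varepsilon_0$. Take $K,\kappa,\kappa',W$ from Proposition \ref{p filter} for $w$, $\zeta$ and $\varepsilon_0$. For $b\in\mathcal{F}$, define $f_b\in Q_*$ by $f_b(y)=\langle y(\pi(b)-\omega(b))\zeta,\zeta\rangle$. Then $f_b(1)=0$. With $g=du_ndW$, put
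$$\eta_\theta=G_\theta(\zeta\otimes\kappa),\qquad\eta'_\theta=g^{-2L}\eta_\theta,\qquad N_\theta=\sum_{b\in\mathcal{F}}\big\|(f_b\otimes\omega_\kappa)(G_\theta^*\cdot G_\theta)\big\|.$$
Let $M=4/\varepsilon$. By Proposition \ref{p filter}$(b)$, we can fix $L$ so that
$$\sup_d\,\lim_{n\to\fu}\,M\int N_\theta\,d\theta<\varepsilon_0.$$

Only now do we choose the partition. For $l\geq1$,
\begin{align*}
g^l(\zeta\otimes\kappa)&=(du_ndW)^{l-1}du_nd\;W(\zeta\otimes\kappa),\\
g^{-l}(\zeta\otimes\kappa)&=(Wd^*u_n^*d^*)^l(\zeta\otimes\kappa).
\end{align*}
Replacing $W(\zeta\otimes\kappa)$ with $w\zeta\otimes\kappa'$ in the first line changes the value of $p$ by at most $2\varepsilon_0$. Apply Lemma \ref{l freeze}, with $k=4L$ and $\varepsilon_0$, to $(w\zeta,\kappa')$ and to $(\zeta,\kappa)$, and take a common refinement. The vector $\eta_\theta$ involves only positive powers of $g$, and $\eta'_\theta$ only non-positive ones. So \eqref{eq filter} gives
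$$\lim_{n\to\fu}\EE\int\big(\langle p\eta_\theta,\eta_\theta\rangle-\langle p\eta'_\theta,\eta'_\theta\rangle\big)\,d\theta>c+\varepsilon_0.$$
The integral of $N_\theta$ is Lipschitz in $\delta$, uniformly in $n$, so its limit commutes with $\EE$. As $\int\|\eta_\theta\|^2d\theta=1$, there are $n$, $\delta$ and $\theta$ such that
$$\langle p\eta_\theta,\eta_\theta\rangle-\langle p\eta'_\theta,\eta'_\theta\rangle>c\|\eta_\theta\|^2+MN_\theta.$$
Thus $\eta_\theta\neq0$, the state $\omega'=\omega_{\eta'_\theta}/\|\eta_\theta\|^2=\omega_{\eta_\theta}/\|\eta_\theta\|^2$ belongs to $\mathcal{S}$, and $N_\theta<2\|\eta_\theta\|^2/M$.

A state $\omega''\leq2\omega'$ has the form $\langle X\pi(\cdot)\eta_\theta,\eta_\theta\rangle/\|\eta_\theta\|^2$, with $0\leq X\leq2$ in the commutant $\cM$. Hence, for $b\in\mathcal{F}$,
$$|\omega''(b)-\omega(b)|=\frac{|(f_b\otimes\omega_\kappa)(G_\theta^*XG_\theta)|}{\|\eta_\theta\|^2}<\frac4M=\varepsilon.$$
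This proves the claim.\smallskip

For $b\in B$ and $\varepsilon>0$, let $\mathcal{O}(b,\varepsilon)$ be the set of $\omega\in\Sigma$ such that $|\omega_1(b)-\omega_2(b)|<\varepsilon$ whenever $\omega=\frac12(\omega_1+\omega_2)$ with $\omega_1,\omega_2\in\Sigma$. Its complement is compact, so it is open. By the claim, it meets $\overline{\mathcal{S}}$ in a dense subset. Let $b$ run through a countable dense set and $\varepsilon$ through the positive rationals. Baire's theorem shows that the extreme points of $\Sigma$ lying in $\overline{\mathcal{S}}$ are dense in $\overline{\mathcal{S}}$. The states in $\mathcal{S}$ do not vanish on $B$, so one of these extreme points is a pure state of $B$. It has two different extensions, a contradiction.
\end{proof}

We can now prove the theorem on which the paper rests.

\begin{theorem}\label{t pep}
Let $B$ be a separable C$^*$-subalgebra of a C$^*$-algebra $A$, and suppose that every pure state of $B$ has a unique extension to a state of $A$. Then there is a unique completely positive contraction $\Theta:A\to B^{**}$ which is the identity on $B$. It satisfies $\varphi\circ\Theta=\tilde\varphi$ for $\varphi\in P(B)$. If $\mu$ is a finite positive Borel measure on $\PA{B}$ with barycentre $f_0$, then
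\begin{equation}\label{eq barycentric}
f_0(\Theta(a))=\int f(\Theta(a))\,d\mu(f)\qquad(a\in A).
\end{equation}
\end{theorem}

\begin{proof}
Intermediate subalgebras inherit the hypothesis, and uniqueness allows us to glue the maps obtained for them. So we may assume that $A$ is separable. Let $\pi$ be a representation of $B$ and $Q=\pi(B)'$.\smallskip

We start with an observation. Let $C\subseteq Q$ be an abelian von Neumann subalgebra, and suppose that almost every $\pi_s$ in the disintegration of $\pi$ over $C$ is tight. Then \emph{$\pi$ has exactly one extension with values in $(\pi(B)\cup C)''$}. Indeed, choose a masa $Y\supseteq C$ of $Q$. It disintegrates into masas $Y_s\subseteq\pi_s(B)'$, and $\Psi_Y$ disintegrates into the maps $\Psi_{Y_s}$. By Lemma \ref{l masa} these take values in $\pi_s(B)''$, so $\Psi_Y$ takes values in $(\pi(B)\cup C)''$. Uniqueness holds because this algebra is contained in $Y'$.\smallskip

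Suppose that $Q$ is a factor. Tightness depends only on the quasi-equivalence class of $\pi$. So, if $Q$ is semifinite, we may cut down by a projection and assume that $Q=\CC$ or that $Q$ is of type II$_1$. The first case is Arveson's theorem. The second case, and the types III$_\lambda$ with $0<\lambda\leq1$, follow from $(V1)$ and Proposition \ref{p tight}.

If $Q$ is of type III$_0$, take $Q_0$, $C$ and the normalizing unitary $u$ from $(V4)$. The representations in the disintegration over $C$ have semifinite factors as commutants. By the observation, $\pi$ has a unique extension $\Psi$ with values in $(\pi(B)\cup C)''=Q_0'$. Since $u\Psi(\cdot)u^*$ is another one, the range of $\Psi$ commutes with $u$, and hence with $Q$. So $\pi$ is tight.

Applying the observation to the centre of $Q$, we conclude that every representation $\pi$ has a unique extension $\Theta_\pi$ with values in $\pi(B)''$.\smallskip

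By uniqueness, $\Theta_{\pi_1\oplus\pi_2}=\Theta_{\pi_1}\oplus\Theta_{\pi_2}$, so these maps commute with all intertwiners. Their direct sum over the GNS representations of all states therefore takes values in $B^{**}$. This defines $\Theta$. Any other map as in the statement induces $\Theta_\pi$ in each GNS representation, and so equals $\Theta$. For $\varphi\in P(B)$, the state $\varphi\circ\Theta$ extends $\varphi$.\smallskip

To prove \eqref{eq barycentric}, write each pure atom as $f=\langle\pi_f(\cdot)\xi_f,\eta_f\rangle$, with $\pi_f$ irreducible and $\xi_f,\eta_f$ unit vectors. By Kadison's transitivity theorem,
$$\|\pi_f(b)\xi_f\|=\sup\{|f(b'b)|:b'\in B,\ \|b'\|\leq1\},$$
which is a Borel function of $f$. So $\pi_f$, $\xi_f$ and $\eta_f$ form measurable fields. For $\pi=\int^\oplus\pi_f\,d\mu$, the map $\Theta_\pi$ is decomposable. Its components are extensions of the $\pi_f$, so they equal $\Theta_{\pi_f}$ by Lemma \ref{l masa}. Now evaluate at $\int^\oplus\xi_f$ and $\int^\oplus\eta_f$.
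\end{proof}

The existence of $\Theta$ has the following standard consequence \cite[Proposition 3.6.6]{BO}.

\begin{corollary}
Under the hypotheses of Theorem \ref{t pep}, the natural map $B\otimes_{\max}C\to A\otimes_{\max}C$ is injective for every C$^*$-algebra $C$. In particular, $B$ is nuclear whenever $A$ is.
\end{corollary}

We come to Wigner's theorem, first in its usual form for pure states.

\begin{theorem}\label{t states}
Let $B$ and $C$ be separable C$^*$-algebras, and let $\Phi:P(B)\to P(C)$ be a weak$^*$ homeomorphism preserving transition probabilities. Then $\int\varphi\,d\mu\mapsto\int\Phi(\varphi)\,d\mu$ is a well-defined affine bijection between the state spaces, induced by a Jordan $^*$-isomorphism $C^{**}\to B^{**}$. If $B$ has no two-dimensional irreducible representation, it suffices to assume that the homeomorphism $\Phi$ preserves orthogonality in both directions.
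\end{theorem}

\begin{proof}
Two pure states are equivalent precisely when some pure state is non-orthogonal to both. So $\Phi$ matches the irreducible representations of $B$ and $C$, and preserves their dimensions. Wigner's theorem, or Uhlhorn's, applied to each of them gives a Jordan $^*$-isomorphism $T:C_{\at}\to B_{\at}$ with $\varphi(T(c))=\Phi(\varphi)(c)$.

Fix $c=c^*\in C$ and put $x=T(c)$. Both $x$ and $x^2=T(c^2)$ are continuous on $P(B)$. If $z\in B_{\at}$ is continuous on $P(B)$, then so is $b^*zb$ for $b\in B$, because $\varphi(b^*\cdot b)$ is a multiple of a pure state. By polarization the continuous elements form a $B$-bimodule.\smallskip

We claim that $B$ has the pure extension property in $A=C^*(B,x)\subseteq B_{\at}$. Let $\psi$ be a state of $B_{\at}$ extending $\varphi\in P(B)$. By the version of \eqref{eq concentration} for states,
$$\psi\big((xb'-b)^*(xb'-b)\big)=\varphi\big((xb'-b)^*(xb'-b)\big)\qquad(b,b'\in B).$$
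Given $b'$, the right hand side vanishes for a suitable $b$. Hence, in the GNS representation of $\psi$, the subspace generated by $B$ and the cyclic vector is invariant under $x$, and $x$ acts on it as it does in $\pi_\varphi$. So $\psi=\varphi$ on $A$, which proves the claim.\smallskip

By \eqref{eq barycentric}, the number $\int\Phi(\varphi)(c)\,d\mu=\int\varphi(\Theta(x))\,d\mu$ depends only on the barycentre of $\mu$. By Choquet's theorem every state is such a barycentre. We obtain an affine map between the state spaces, and $\Phi^{-1}$ gives its inverse. An affine bijection between the normal state spaces of two von Neumann algebras comes from a Jordan $^*$-isomorphism \cite{Kad}.
\end{proof}

\begin{remark}\label{r sharp}
{\rm The biduals cannot be replaced by the algebras, as the diffuse sequences of \cite{AAP} show. Let $B$ consist of those $(b_n)\in\prod_nM_n$ for which there is $F\in C[0,1]$ with
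$$\|b_n-\operatorname{diag}(F(1/n),\dots,F(n/n))\|\to0.$$
Its pure states are the vector states on the $M_n$ and the evaluations of $F$. Let $s_n\in M_n$ be the reflection which changes the sign of $(1,\dots,1)$ and fixes its orthogonal complement. Define $\Phi$ by $s_n$ on the vector states of $M_n$, and as the identity on the evaluations. Unit vectors whose states converge to an evaluation are asymptotically orthogonal to $n^{-1/2}(1,\dots,1)$. So $\Phi$ is a homeomorphism preserving transition probabilities. But $\|s_nb_ns_n-b_n\|\not\to0$ for $b_n=\operatorname{diag}(1/n,\dots,n/n)$, so $\Phi$ is not induced by a map of $B$ into itself. The same reflections give an example for pure atoms.}
\end{remark}

To pass to JB$^*$-triples we must separate the Cartan factors of small rank from the others. For a closed ideal $J\subseteq E$, let $h(J)$ be the set of pure atoms vanishing on $J$.

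\begin{lemma}\label{l ideal}
Let $E$ be a separable JB$^*$-triple and $J$ a closed ideal. If a finite positive Borel measure $\mu$ on $\PA{E}$ has barycentre zero, then so does its restriction to $h(J)$.
\end{lemma}

\begin{proof}
Let $b\in E$ with $\|b\|\leq1$, and let $0<\varepsilon<1$. Choose a compact set $X$ of pure atoms outside $h(J)$ such that the complement of $X\cup h(J)$ has measure less than $\varepsilon$. By $(T1)$, each $f\in X$ has norm one on $J$. So there are $j_1,\dots,j_m$ in the unit ball of $J$ with $\max_k\operatorname{Re}f(j_k)>1-\varepsilon$ on $X$.

The $n$-ball property of $M$-ideals \cite[Theorem I.2.2]{HWW} gives $j\in J$ with $\|b-j+j_k\|\leq1+\varepsilon$ for all $k$. Then $\|b-j\|\leq3$, and $\operatorname{Re}f(b-j)\leq2\varepsilon$ on $X$. Therefore
$$0=\operatorname{Re}\int f(b-j)\,d\mu\leq\operatorname{Re}\int_{h(J)}f(b)\,d\mu+2\varepsilon\|\mu\|+3\varepsilon.$$
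Since $\varepsilon$ and $b$ are arbitrary, the integral over $h(J)$ vanishes.
\end{proof}

Our final result is the non-atomic version of Theorem \ref{t Peralta}.

\begin{theorem}\label{t triples}
Let $E$ and $F$ be separable JB$^*$-triples, and let $\Phi:\PA{E}\to\PA{F}$ be a weak$^*$ homeomorphism preserving triple transition pseudo-probabilities. Then \eqref{eq U} defines a surjective complex-linear isometry $U:E^*\to F^*$ extending $\Phi$. Its adjoint is a triple isomorphism of $F^{**}$ onto $E^{**}$.
\end{theorem}

\begin{proof}
Theorem \ref{t Peralta} provides a triple isomorphism $T:F_{\at}\to E_{\at}$ with $f(T(c))=\Phi(f)(c)$. The continuity of $\Phi$ means that $T(F)\subseteq\mathcal{C}(E)$. We shall prove that
\begin{equation}\label{eq goal}
\int f(x)\,d\mu(f)=0
\end{equation}
whenever $x\in T(F)$ and $\mu$ is a finite positive measure on $\PA{E}$ with barycentre zero.

This will suffice. Since $\Phi(\lambda f)=\lambda\Phi(f)$ for $\lambda\in\TT$, it shows that $U$ is well defined and linear. By Choquet's theorem each $f_0\in E^*$ is the barycentre of a positive measure of mass $\|f_0\|$ on the pure atoms, so $U$ is a contraction on all of $E^*$. The map $\Phi^{-1}$ gives a contractive inverse. Finally, surjective linear isometries between JB$^*$-triples are triple isomorphisms \cite{Kau}.\smallskip

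Let $I$ be the ideal in $(T3)$. By Lemma \ref{l ideal}, we may assume that $\mu$ is carried either by $h(I)$ or by its complement.\smallskip

\textbf{Case 1: $\mu$ is carried by $h(I)$.} For $f\in h(I)$, the quotient $E/J_f$ is a Cartan factor of finite rank, and so it is reflexive. Hence $x$ agrees with a single element of $E$ on all the pure atoms having the same ideal $J_f$.

Let $(b_n)$ be dense in $E$. The map $\Xi(f)=(\|b_n+J_f\|)_n$ determines $J_f$. Each set $\{f:\|b_n+J_f\|\leq t\}$, $t\geq0$, equals $h(J)$, where $J$ is generated by the image of $b_n$ under the triple functional calculus of $s\mapsto(s-t)_+$. Sets of the form $h(J)$ are stable under finite intersections. By Lemma \ref{l ideal}, the restriction of $\mu$ to any $\Xi$-measurable set has barycentre zero. Disintegrate $\mu$ along $\Xi$. Almost every conditional measure has barycentre zero and is carried by pure atoms with a common $J_f$. This proves \eqref{eq goal}.\smallskip

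\textbf{Case 2: $\mu$ is carried by the complement of $h(I)$.} By $(T1)$, this complement is identified with $\PA{I}$, and $I_{\at}$ is a direct summand of $E_{\at}$. Take $Z$ and $\iota$ from $(T4)$. Let $B$ be the linking C$^*$-algebra of $Z$. It is separable, is generated by $Z$, and has $Z$ as an off-diagonal corner.

The triple $I_{\at}$ is the set of fixed points of $\iota^{**}$ in $Z_{\at}\subseteq B_{\at}$. Indeed, the elements $v+\iota^{**}(v)$, with $v\in Z_{\at}$ of finite rank, are weak$^*$ dense in this set, and they are finite combinations of its minimal tripotents. Conversely, each pure atom of $I$ extends to a pure atom of $Z$, by the Krein--Milman theorem. From now on, a representation of $B_{\at}$ is applied to an element of $E_{\at}$ through its component in $I_{\at}$. Let $x_0$ be the component of $x$.\smallskip

We claim that $B$ has the pure extension property in $C^*(B,x_0)\subseteq B_{\at}$. Let $\psi$ be a state of $B_{\at}$ extending $\varphi\in P(B)$, and let $\sigma$ be its GNS representation. There is an isometry $j$ from the space of $\pi_\varphi$ into that of $\sigma$ which intertwines $B$ and matches the cyclic vectors. We write the former space as $H_1\oplus H_2$, where $Z$ maps $H_1$ into $H_2$. We must show that $j$ intertwines $x_0$ and $x_0^*$.

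Let $e$ be a minimal tripotent of $I_{\at}$, let $\xi$ be a unit vector in the initial space of $\pi_\varphi(e)$, and put $\eta=\pi_\varphi(e)\xi$. The normal functional $\langle\pi_\varphi(\cdot)\xi,\eta\rangle$ has norm one and takes the value $1$ at $e$, so it is $\varphi_e$. The functional $g=\langle\sigma(\cdot)j\xi,j\eta\rangle$ on $E_{\at}$ has norm one and agrees with $\varphi_e$ on $I$. By $(T1)$ it does so on $E$, and by \eqref{eq concentration} on $\mathcal{C}(E)$.

By $(T2)$ there are norm-one elements $a\in I$ and $y\in T(F)$ with $\varphi_e(a)=\varphi_e(y)=1$. Then $g(a)=g(y)=1$. So $\sigma(a)$ and $\sigma(y)$ send $j\xi$ to $j\eta$, and their adjoints send $j\eta$ to $j\xi$. For $b\in I$, expanding gives
\begin{multline}\label{eq expand}
\|\sigma(x-b)j\xi\|^2+\|\sigma(x-b)^*j\eta\|^2\\
=2g(\{x,x,y\})-4\operatorname{Re}g(\{a,b,x\})+2g(\{b,b,a\}).
\end{multline}
The three triple products belong to $\mathcal{C}(E)$. The first lies in $T(F)$ and the third in $E$. For the second, each $\exp(itL(b',b'))$ with $b'\in E$ is a surjective linear isometry of $E$, so it preserves $\mathcal{C}(E)$. Differentiating and polarizing, we see that $L(a,b)$ preserves $\mathcal{C}(E)$ too.

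We may therefore replace $g$ by $\varphi_e$ in \eqref{eq expand}. The same expansion for $\pi_\varphi$ then shows that the left hand side equals
$$\|\pi_\varphi(x-b)\xi\|^2+\|\pi_\varphi(x-b)^*\eta\|^2.$$
This can be made arbitrarily small, because $\pi_\varphi(x)$ is in the weak closure of the convex set $\pi_\varphi(I)$. Hence
$$\sigma(x_0)j\xi=j\pi_\varphi(x_0)\xi,\qquad\sigma(x_0^*)j\eta=j\pi_\varphi(x_0^*)\eta.$$
Since $I$ generates $Z$, the vectors $\xi$ and $\eta$ arising in this way are total in $H_1$ and $H_2$, respectively. Moreover, $\sigma(x_0)$ vanishes on $jH_2$ and $\sigma(x_0^*)$ vanishes on $jH_1$, since $x_0$ and $x_0^*$ annihilate the corresponding diagonal corners of $B$. The claim follows.\smallskip

Let $\Theta$ be given by Theorem \ref{t pep}. An irreducible representation has only one extension, so $f(\Theta(x_0))=f(x_0)$ for every pure atom $f$ of $B$.

By the Jankov--von Neumann selection theorem, $\mu$ is the image under restriction of a measure $\mu'$ on $\PA{Z}$. Averaging $\mu'$ with its image under $\iota^*$, we may assume that it is $\iota^*$-invariant. Its barycentre is then $\iota^*$-invariant and vanishes on $I=(\mathrm{id}+\iota)(Z)$, so it is zero. Extending them by zero on the other corners, we regard the pure atoms of $Z$ as pure atoms of $B$. Now \eqref{eq barycentric} gives
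$$\int f(x)\,d\mu=\int f(x_0)\,d\mu'=\int f(\Theta(x_0))\,d\mu'=0.$$
This proves \eqref{eq goal}, and the theorem.
\end{proof}

\end{document}
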